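# A short proof of the quantum Diaconis–Shahshahani theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz, Skalski and Tomatsu characterised the compact quantum groups whose Haar state has no non-trivial square root. They showed that these are of Kac type, and that each of their two-dimensional irreducible corepresentations generates the function algebra of the quaternion group. We prove the full theorem from basic Peter–Weyl theory and linear algebra. We use no modular theory, no $SU_q(2)$, and no classification of subgroups. A separate example of dimension 32 answers the open problem in their paper.

## 1. Setting and statement

Let $(A,\Delta)$ be a compact quantum group. Its Haar state $h$, which need not be faithful, satisfies
$$(h\otimes\mathrm{id})\Delta(a)=(\mathrm{id}\otimes h)\Delta(a)=h(a)1 .$$
Write $\langle x,y\rangle=h(x^*y)$ and $\|x\|_2=\langle x,x\rangle^{1/2}$. The convolution of functionals is $\varphi\star\psi=(\varphi\otimes\psi)\Delta$. A functional $\psi$ is *hermitian* if $\psi(a^*)=\overline{\psi(a)}$ for all $a$.

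A *corepresentation* is an invertible matrix $u\in M_n(A)$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. Let $C_u$ be the span of its entries, and $A(u)$ the C\*-algebra they generate. Both depend only on the equivalence class of $u$. We use the following textbook facts [W, MV, NT].

* **(P1)** The spaces $C_u$ span a dense Hopf $*$-subalgebra $\mathcal A\subset A$, with counit $\varepsilon$ and antipode $S$. The state $h$ is faithful on $\mathcal A$. Corepresentations are the matrices of finite-dimensional $\mathcal A$-comodules, via $e_j\mapsto\sum_i e_i\otimes u_{ij}$.
* **(P2)** Every corepresentation is equivalent to a direct sum of irreducible unitary ones, and Schur's lemma holds. If $u$ is irreducible, so is the corepresentation $\bar u=(u_{ij}^*)$.
* **(P3)** The entries of an irreducible corepresentation are linearly independent. If $u,v$ are irreducible and inequivalent, then $C_u\perp C_v$.

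For irreducible $u$, call $B_u=C_u+C_{\bar u}$ a *block*. The distinct blocks are mutually orthogonal, finite-dimensional, $*$-closed subcoalgebras with sum $\mathcal A$. Let $R_u$ be the real convolution algebra of hermitian functionals on $B_u$.

Every $\psi\in R_u$ equals $\langle x,\cdot\,\rangle$ for some $x\in B_u$. This formula extends $\psi$ to a bounded functional on $A$ that vanishes on the other blocks. By density of $\mathcal A$, the extension is hermitian and respects convolution. So $R_u$ is also the algebra of bounded hermitian functionals on $A$ that vanish on the other blocks, which is the definition in [FST].

An irreducible $u$ is *complex* if $\bar u$ is not equivalent to $u$. It is *real*, respectively *quaternionic*, if $\bar u=TuT^{-1}$ for some $T\in GL_n(\mathbb C)$ with $\bar TT=I$, respectively $\bar TT=-I$. Let $Q_8$ denote the quaternion group of order eight.

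**Theorem** (Franz–Skalski–Tomatsu). *For every compact quantum group, the following are equivalent.*

* **(a)** *The only state $\varphi$ with $\varphi\star\varphi=h$ is $h$.*
* **(b)** *No non-zero bounded hermitian functional on $A$ is nilpotent for convolution.*
* **(c)** *Every $R_u$ is isomorphic to $\mathbb R$, $\mathbb C$ or $\mathbb H$.*
* **(d)** *Every irreducible corepresentation is either one-dimensional, or two-dimensional and quaternionic.*
* **(e)** *Every irreducible corepresentation $u$ has dimension at most two, and in dimension two $A(u)\cong C(Q_8)$ as a quantum group.*

*If these conditions hold, then $h$ is a trace, that is, $(A,\Delta)$ is of Kac type.*

## 2. Previous work and what is new

Diaconis and Shahshahani [DS] proved that the Haar measure of a separable compact group has no non-trivial square root exactly when the group is abelian or is $Q_8$ times a product of copies of $\mathbb Z_2$. The theorem above combines Theorems 3.8, 4.1 and 5.1, Proposition 4.2 and Corollary 5.2 of [FST]. Theirs is the only complete proof I know.

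Two other results bear on parts of it. Krajczok and Sołtan [KS] showed, by analysing modular operators, that any bound on the dimensions of the irreducible corepresentations forces Kac type. Bichon and Natale [BN, Theorem 1.2] showed that a finite-dimensional semisimple Hopf algebra is commutative if it is generated by the coefficients of a self-dual irreducible two-dimensional comodule with Frobenius–Schur indicator $-1$. None of these results is used below.

The contribution of this paper is a direct proof of each of the two hard steps in [FST].

1. **Constructing a square root.** To perturb $h$ while keeping it positive, [FST] passes to the reduced quantum group and uses Tomita–Takesaki theory. Lemma 1 obtains the required inequality from a single norm identity, valid whether or not $h$ is faithful.

2. **Obtaining $Q_8$ and the Kac property.** In [FST], a normal form of Bichon, De Rijdt and Vaes exhibits $A(u)$ as a quantum subgroup of some $SU_q(2)$. The proof then uses the corepresentation theory of $SU_q(2)$, Podleś's classification of its quantum subgroups [P], and an inspection of the subgroups of $SU(2)$. Proposition 3 replaces all four ingredients by computations with $2\times2$ matrices. The key observation is that (d) forces conjugation by $u$ to be diagonalisable.

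Several ideas are borrowed. Perturbing $h$ by a square-zero functional is the strategy of [DS] and [FST]. The computation in Lemma 1 is a variant of the usual proof that the multiplicative unitary is isometric. Lemma 2 is the classical Frobenius–Schur argument. Studying a two-dimensional $u$ through $u\otimes\bar u$ goes back at least to Nichols and Richmond [NR], and the comodule algebra $M_2$ is used for this purpose in [BN].

Section 4, which is not needed for the theorem, answers Problem 6.6 of [FST]. I know of no earlier answer.

## 3. The proof

**Lemma 1.** *For each $x\in\mathcal A$ there is $C>0$ such that $|\langle x,a\rangle|\le C\,h(a)$ for all positive $a\in A$.*

*Proof.* Write $(\mathrm{id}\otimes S)\Delta(x)=\sum_j x_j\otimes y_j$, a finite sum with the $y_j$ orthonormal. The Hopf algebra axioms give
$$x=\sum_j\varepsilon(y_j)x_j,\qquad x\otimes1=\sum_j\Delta(x_j)(1\otimes y_j).$$
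Hence, for $b\in A$,
$$z:=\Delta(b)(x\otimes 1)=\sum_j\Delta(bx_j)(1\otimes y_j).$$
Compute $(h\otimes h)(z^*z)$ from each expression, applying $\mathrm{id}\otimes h$ first for the left one and $h\otimes\mathrm{id}$ first for the right one. Invariance of $h$ gives
$$\|b\|_2^2\,\|x\|_2^2=\sum_{j,k}\langle bx_j,bx_k\rangle\langle y_j,y_k\rangle=\sum_j\|bx_j\|_2^2 .$$
So $\|bx\|_2\le\sum_j|\varepsilon(y_j)|\,\|bx_j\|_2\le C\|b\|_2$, with $C$ independent of $b$. For $a=b^*b$, the Cauchy–Schwarz inequality now gives
$$|\langle x,a\rangle|=|\langle bx,b\rangle|\le C\|b\|_2^2=C\,h(a).\qquad\square$$

**Lemma 2.** *An irreducible corepresentation $u$ of dimension $n$ has exactly one of the types complex, real, quaternionic, and the type depends only on its equivalence class. Correspondingly, $R_u$ is isomorphic to $M_n(\mathbb C)$, $M_n(\mathbb R)$ or $M_{n/2}(\mathbb H)$.*

*Proof.* By (P3), the map $\psi\mapsto X=(\psi(u_{ij}))$ identifies the convolution algebra of all functionals on $C_u$ with $M_n(\mathbb C)$.

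If $u$ is complex, then $B_u=C_u\oplus C_{\bar u}$. Every functional on $C_u$ has a unique hermitian extension to $B_u$, so $R_u\cong M_n(\mathbb C)$.

Otherwise $B_u=C_u$ and $\bar u=TuT^{-1}$, where $T$ is unique up to a scalar. Applying the bar again shows that $\bar TT$ commutes with $u$, so $\bar TT=\lambda I$ with $\lambda\neq0$. Then also $T\bar T=\lambda I$, so $\lambda$ is real. Rescaling $T$ multiplies $\lambda$ by an arbitrary positive number, so exactly one of $\lambda=\pm1$ can be arranged. Replacing $u$ by $PuP^{-1}$ replaces $T$ by $\bar PTP^{-1}$ and leaves $\lambda$ unchanged.

The antilinear map $J\xi=\overline{T\xi}$ on $\mathbb C^n$ satisfies $J^2=\lambda I$. The functional $\psi$ is hermitian exactly when $\bar X=TXT^{-1}$, that is, when $X$ commutes with $J$. If $\lambda=1$, then $\mathbb C^n$ is the complexification of the fixed space of $J$, and these $X$ form $M_n(\mathbb R)$. If $\lambda=-1$, then $i$ and $J$ make $\mathbb C^n$ a vector space of dimension $n/2$ over $\mathbb H$, and these $X$ form $M_{n/2}(\mathbb H)$. $\square$

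Put $F=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. For a $2\times2$ matrix $u$ over $A$, direct multiplication shows that
$$\bar u=FuF^{-1}\iff u=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}\text{ for some }a,b\in A.\tag{1}$$
In particular, an irreducible corepresentation of this form is quaternionic.

**Proposition 3.** *Assume* (d), *and let $u$ be a two-dimensional irreducible unitary corepresentation. Then $A(u)\cong C(Q_8)$ as a quantum group.*

*Proof.* Write $M_2=M_2(\mathbb C)$, and consider the unital $*$-homomorphism
$$\alpha:M_2\to M_2\otimes\mathcal A,\qquad\alpha(X)=u(X\otimes1)u^* .$$
On matrix units, $\alpha(e_{jl})=\sum_{i,k}e_{ik}\otimes u_{ij}u_{kl}^*$. Thus $\alpha$ makes $M_2$ a comodule, namely that of $u\otimes\bar u$.

*Step 1: $\alpha$ is diagonalisable.* Decompose $M_2$ into irreducible subcomodules, one of which is $\mathbb CI$. By (d), their dimensions are $1,1,1,1$ or $1,1,2$.

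In the second case, Schur's lemma shows that $M_2$ has only one two-dimensional irreducible subcomodule $W$. Since $\alpha$ preserves adjoints, $\{X^*:X\in W\}$ is also such a subcomodule, so it equals $W$. Hence $W$ has a basis of self-adjoint matrices. In this basis its corepresentation $v$ has self-adjoint entries. So $\bar v=v$ and $v$ is real, contrary to (d).

Therefore $M_2$ has a basis $X_1,\dots,X_4$ with
$$\alpha(X_m)=X_m\otimes g_m,\tag{2}$$
where each $g_m\in A(u)$ is a one-dimensional corepresentation.

*Step 2: $\bar u^*\bar u=I$.* Apply $\alpha$ to the Cayley–Hamilton identity for $X_m$:
$$X_m^2\otimes g_m^2-\operatorname{Tr}(X_m)\,X_m\otimes g_m+\det(X_m)\,I\otimes1=0 .$$
If $g_m\ne1$, then $g_m$ differs from both $1$ and $g_m^2$, so it is orthogonal to both by (P3). This forces $\operatorname{Tr}(X_m)=0$. Consequently
$$(\operatorname{Tr}\otimes\mathrm{id})\alpha(X)=\operatorname{Tr}(X)1$$
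holds for every $X_m$, and hence for all $X$. Taking $X=e_{jl}$ gives $\sum_i u_{ij}u_{il}^*=\delta_{jl}1$, which is the claim.

*Step 3: $A(u)$ is commutative.* By (d), $Tu=\bar uT$ for some $T$ with $T^{-1}=-\bar T$. By Step 2,
$$u^*T^*Tu=T^*\bar u^*\bar uT=T^*T .$$
So $T^*T$ commutes with $u$, and $T^*T=\mu I$ with $\mu>0$. Then $T^*=-\mu\bar T$, that is, $T^{t}=-\mu T$. Transposing again gives $\mu=1$. Thus $T$ is antisymmetric, hence a multiple of $F$, and $u$ has the form (1).

The equations $uu^*=u^*u=I$ now give
$$aa^*+bb^*=a^*a+bb^*=a^*a+b^*b=1,\qquad ab=ba,\qquad a^*b=ba^* .$$
So $a,a^*,b,b^*$ all commute.

*Step 4: the spectrum is $Q_8$.* By Gelfand's theorem, $A(u)=C(K)$, where
$$K=\{(\chi(u_{ij})):\chi\text{ a character of }A(u)\}\subset SU(2)$$
and the $u_{ij}$ are the coordinate functions. Convolution of characters corresponds to the matrix product. So $K$ is closed under multiplication, and $\Delta f(k,l)=f(kl)$.

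Evaluating (2) at $k\in K$ gives $kX_mk^{-1}=g_m(k)X_m$. The conjugations by elements of $K$ are thus simultaneously diagonal, so they commute. Hence $klk^{-1}l^{-1}$ is a scalar matrix of determinant one, which means that
$$kl=\pm lk\qquad(k,l\in K).$$

If $K$ were commutative, each of its elements would commute with $u$ and so be scalar. This would give $u_{12}=0$, contrary to (P3). So there are $p,q\in K$ with $pq=-qp$. Each is conjugate to its negative and so has trace zero. By Cayley–Hamilton, $p^2=q^2=-I$. Thus $K$ contains the group $\{\pm I,\pm p,\pm q,\pm pq\}\cong Q_8$.

Finally, let $k\in K$. The matrices $I,p,q,pq$ realise all four patterns of commuting or anticommuting with $p$ and $q$. Choose $r$ among them with the same pattern as $k$. Then $r^{-1}k$ commutes with both $p$ and $q$. A non-scalar $2\times 2$ matrix has a commutative commutant, so $r^{-1}k$ is scalar, and $k=\pm r$. Hence $K\cong Q_8$. $\square$

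**Proof of the Theorem.**

(a)⇒(c). Suppose (c) fails. By Lemma 2, some $R_u$ is a matrix algebra of size at least two over $\mathbb R$, $\mathbb C$ or $\mathbb H$. It therefore contains $\psi=\langle x,\cdot\,\rangle\neq0$ with $\psi\star\psi=0$. Since $\psi(1)^2=(\psi\star\psi)(1)=0$, we have $h\star\psi=\psi\star h=\psi(1)h=0$. As $\psi$ is hermitian, Lemma 1 shows that $\varphi=h+\psi/C$ is a state. It satisfies $\varphi\star\varphi=h$ and $\varphi\neq h$.

(c)⇒(b). A bounded hermitian nilpotent functional restricts on each block $B_u$ to a nilpotent element of the division algebra $R_u$. So it vanishes on $\mathcal A$, and hence on $A$.

(b)⇒(a). If $\varphi$ is a state with $\varphi\star\varphi=h$, then $\varphi-h$ is hermitian and has convolution square zero.

(c)⇔(d). This follows from Lemma 2.

(d)⇒(e). By (P2) we may take $u$ unitary and apply Proposition 3.

(e)⇒(d). Up to equivalence, the only two-dimensional irreducible representation of $Q_8$ is its standard embedding in $SU(2)$. This has the form (1), so it is quaternionic.

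Now assume these conditions. For every irreducible $u$, the algebra $A(u)$ is either $C(Q_8)$ or generated by one unitary, so it is commutative. Hence elements of the same block commute. If $x,y$ lie in different blocks, then $h(xy)=\langle x^*,y\rangle=0$, and likewise $h(yx)=0$. So $h$ is a trace on $\mathcal A$, and by continuity on $A$. $\square$

*Remark.* In dimension two, [FST] writes the quaternionic condition as $T=\bar PFP^{-1}$ with $P$ invertible. This is equivalent to $\bar TT=-I$. One direction is immediate. For the other, take $P$ with columns $J\xi,\xi$, where $\xi\ne0$ and $J$ is as in Lemma 2. These columns are independent because $J^2=-I$, and $TP=\bar PF$.

## 4. A supplementary example

Identify two irreducible corepresentations if, up to equivalence, they differ by tensoring with a one-dimensional one. Problem 6.6 of [FST] asks whether a quantum group satisfying (a) can have more than two such classes.

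**Proposition 4.** *There is a 32-dimensional quantum group, neither commutative nor cocommutative, that satisfies* (a) *and has at least four such classes.*

*Proof.* Let $A_0$ be the universal C\*-algebra of two commuting unitaries $a,c$ with $a^4=c^4=1$. Let $A_1$ be that of two anticommuting unitaries $b,d$ with $b^4=d^4=1$. These are the group algebra and a twisted group algebra of $\mathbb Z_4^2$. They have bases $a^mc^n$ and $b^md^n$, where powers are taken inside the respective algebra. Put $A=A_0\oplus A_1$ and
$$\Delta a=a\otimes a-b\otimes b^*,\qquad\Delta c=c\otimes c-d\otimes d^*,$$
$$\Delta b=a\otimes b+b\otimes a^*,\qquad\Delta d=c\otimes d+d\otimes c^* .$$
The first pair are commuting unitaries in $(A_0\otimes A_0)\oplus(A_1\otimes A_1)$. The second pair are anticommuting unitaries in $(A_0\otimes A_1)\oplus(A_1\otimes A_0)$. Their fourth powers are the respective units. So $\Delta$ extends to a unital $*$-homomorphism $A\to A\otimes A$.

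For $x=a^mc^n$, $y=b^md^n$ and $s=(-1)^{m+n+mn}$, we obtain
$$\Delta x=x\otimes x+s\,y\otimes y^*,\qquad\Delta y=x\otimes y+y\otimes x^* .$$
Hence
$$w_{m,n}=\begin{pmatrix}x&y\\ s\,y^*&x^*\end{pmatrix}$$
is a unitary corepresentation, and the entries of these matrices span $A$. A unital C\*-algebra with a $*$-homomorphism $\Delta$ is a compact quantum group whenever the entries of its corepresentations generate it as a normed algebra [MV, Proposition 3.6]. So $(A,\Delta)$ is one.

If $m,n$ are both even, then $s=1$, $x=x^*$ and $y=y^*$. So $w_{m,n}$ splits into the one-dimensional corepresentations $x\pm y$. Otherwise $s=-1$ and the four entries are linearly independent. Then $w_{m,n}$ is irreducible, and it is quaternionic by (1). By (P3) there are no other irreducibles. Thus (d) holds, and so does (a).

The algebra is not commutative since $bd=-db\neq0$. It is not cocommutative since $a\otimes b+b\otimes a^*$ is not flip-invariant.

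Finally, grade $A$ by $(m,n)$ modulo $2$. All one-dimensional corepresentations have degree zero, so tensoring with them preserves the degree of matrix entries. Hence $1$, $w_{1,0}$, $w_{0,1}$ and $w_{1,1}$ lie in four different classes. $\square$
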